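\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{MSR Codes with Smaller Sub-packetization and Smaller Field Size for Any Number of Helper Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A minimum storage regenerating (MSR) code stores a file on $n$ nodes, each holding $\ell$ symbols of $\Fq$. Any $k$ nodes determine the file, and any $d$ nodes can rebuild another one by sending $\ell/s$ symbols each, where $s=d-k+1$. Write $n=(s+1)m+t$ with $0\le t\le s$. For fixed $n-k$ and growing $n$, the smallest known sub-packetization is $\ell=s^{\lceil n/(s+1)\rceil}$, due to Li, Wang, Hu and Ye. It equals $s^{m+1}$ whenever $t\neq0$, and their field size is about $sn+s2^{s-1}$.

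We improve both parameters. First, we obtain the same $\ell$ from a closed formula over every field of size at least $4(n+s)$. Second, we go below this $\ell$ over fields of size $4n+O_s(1)$. We save a factor of about two for about half of the remainders $t$, and in general we reach $\ell\le 8\max\{t+1,\sqrt s\}\,s^m$. Third, over fields of size polynomial in $n$ we reach $\ell\le 21(t+1)s^m$. All three results hold for every repair degree. The first rests on an interpolation argument for symmetric polynomials, and the other two on a new group of nodes indexed by the lines of a finite grid.
\end{abstract}

\section{Introduction}

An $(n,k,\ell)$ MDS array code over $\Fq$ is a linear code of dimension $k\ell$ whose codewords $(C_0,\dots,C_{n-1})$, with $C_i\in\Fq^\ell$, are determined by any $k$ of the nodes $C_i$. The number $\ell$ is the \emph{sub-packetization}. Fix a repair degree $d$ with $k+1\le d\le n-1$, and put
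\[
r=n-k,\qquad s=d-k+1 .
\]
By the cut-set bound of Dimakis \emph{et al.}~\cite{Dimakis}, rebuilding one node from $d$ helpers requires at least $d\ell/s$ transmitted symbols. The code is an \emph{MSR code with repair degree $d$} if every node can be rebuilt from every set of $d$ other nodes, with $\ell/s$ symbols sent by each. Finding the least possible $\ell$ for all $(n,k,d)$ is Open Problem~4 of the survey~\cite{Survey}. We are mainly interested in high rates, where $r$ is fixed and $n$ grows.

\subsection{Previous results on MSR codes with small sub-packetization}

Wang, Tamo and Bruck~\cite{WTB} reached $\ell=r^{k/(r+1)}$ for $d=n-1$, with optimal repair of the systematic nodes only. For $d=n-1$, Alrabiah and Guruswami~\cite{AG} proved $\ell\ge\exp(\Omega(k/r))$ and conjectured that $k\le(r+1)\log_r\ell+O(1)$. They also asked whether the sub-packetization of~\cite{WTB} is possible over smaller fields.

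For the repair of all nodes, Wang, Li, Hu and Ye~\cite{WLHY} obtained $\ell=2^{\lceil n/3\rceil}$ when $d=k+1$. Li, Wang, Hu and Ye~\cite{LWHY} then obtained $\ell=s^{\lceil n/(s+1)\rceil}$ for every $d$. Their paper is the closest earlier work. It requires
\[
q\ge s\hat n+s2^{s-1},\qquad \hat n=(s+1)\lceil n/(s+1)\rceil ,
\]
or $q>s\hat n$ when $n$ is large enough in terms of $s$. The same paper constructs optimal-access codes, in which helpers read only what they send, with $\ell=s^{\lceil n/s\rceil}$. Li, Tang and Song~\cite{LTS} recently gave codes over smaller fields, with $\ell=s^{\lceil n/2\rceil}$.

Another line of work makes $\ell$ independent of $n$. It includes the product-matrix codes~\cite{RSK} and their multilinear generalizations~\cite{DW,WMLZLL}. These codes are preferable when $k/s$ is small, but for fixed $r$ and growing $n$ their sub-packetization is exponentially larger than that of~\cite{LWHY}.

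\subsection{Our contribution and key technique}

Throughout the paper we write
\[
n=(s+1)m+t,\qquad 0\le t\le s .
\]
Note that $m\ge1$. Our first result makes the ratio $q/n$ an absolute constant.

\begin{theorem}\label{thm:field}
Let $\bar n=\lceil n/(s+1)\rceil$. There is an explicit $(n,k,s^{\bar n})$ MSR code with repair degree $d$ over $\Fq$ in each of the following cases:
\begin{itemize}
\item[(i)] $q>(4s-2)\bar n$, which holds whenever $q\ge4(n+s)$;
\item[(ii)] $q>2(s+1)\bar n$ and $s+1$ divides $q-1$.
\end{itemize}
\end{theorem}

When $t\ne0$, these codes and those of~\cite{LWHY} pay a full factor $s$ for the last $t$ nodes. The next theorem lowers this price.

\begin{theorem}\label{thm:net}
Let $u,c$ be integers with $2\le u\le c$ and $uc\le s$, and assume that $u=2$ or that $c$ is a prime power. If $1\le t<2c-\lceil s/u\rceil$, then there is an $(n,k,\ell)$ MSR code with repair degree $d$ and
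\[
\ell=\lceil s/u\rceil\, s^m
\]
over every field of size $q\ge4n+\kappa(s)$. Here $\kappa(s)=2^{O(s)}$ depends only on $s$.
\end{theorem}

\begin{corollary}\label{cor}
Over every field of size $q\ge4n+\kappa(s)$, there are MSR codes with repair degree $d$ and
\begin{itemize}
\item[(i)] $\ell=\lceil s/2\rceil s^m$, if $s$ is even and $1\le t<s/2$, or $s$ is odd and $1\le t<(s-3)/2$;
\item[(ii)] $\ell\le8\max\{t+1,\sqrt s\}\,s^m$, for all $s$ and $t$.
\end{itemize}
\end{corollary}

A larger field removes the term $\sqrt s$.

\begin{theorem}\label{thm:poly}
For all $n,k,d$ and every prime power $q>1+\binom nr rs^{r+1}$, there is an $(n,k,\ell)$ MSR code over $\Fq$ with repair degree $d$ and $\ell\le21(t+1)s^m$.
\end{theorem}

Table~\ref{tab} summarizes these results. As examples, Theorem~\ref{thm:net} gives $\ell=128$ for $(n,k,d)=(16,12,15)$, against $256$ in~\cite{LWHY} and $220$ in~\cite{WMLZLL}. For $(42,33,41)$ it gives $19683$, against $59049$ in~\cite{LWHY}. For $s=10$ and $n=110$, Theorem~\ref{thm:field} allows $q=243$, whereas the general bound of~\cite{LWHY} is $q\ge6220$.

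\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Codes & Sub-packetization $\ell$ & Field size $q$\\
\hline\hline
\cite{LTS} & $s^{\lceil n/2\rceil}$ & $>s\lceil n/2\rceil$, with $\gcd(s,q-1)=1$\\
\hline
\cite{LWHY} & $s\cdot s^m$ & $s\hat n+s2^{s-1}$\\
\hline
Section~\ref{sec:field} & $s\cdot s^m$ & $4(n+s)$\\
\hline
Section~\ref{sec:net} & $\lceil s/2\rceil s^m$ ($t$ as in Corollary~\ref{cor}(i)) & $4n+O_s(1)$\\
\hline
Section~\ref{sec:net} & $\le8\max\{t+1,\sqrt s\}\,s^m$ & $4n+O_s(1)$\\
\hline
Section~\ref{sec:poly} & $\le21(t+1)s^m$ & $O_r(n^r)$\\
\hline
\end{tabular}
\caption{MSR codes for every repair degree, with $n=(s+1)m+t$ and $t\neq0$.}\label{tab}
\end{table}

Thus $s^{\lceil n/(s+1)\rceil}$ is not the least possible sub-packetization at high rates, and it can be too large by a factor of order $s$. We do not improve the exponent $n/(s+1)$, and we prove no lower bound, so the conjecture of~\cite{AG} remains open. We also do not reduce $\ell$ when $t=0$, when $t\ge s/2$, or when $s\in\{2,3,5\}$.

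We use block Vandermonde parity checks, as introduced by Ye and Barg~\cite{YB}. Following~\cite{LWHY}, we split the nodes into groups, let each group act on its own tensor factor, and reduce the MDS and repair properties to conditions inside single groups. Our version of this reduction allows groups of different shapes and repeated eigenvalues within a group. There are then two new ingredients.

The first concerns the group of $s+1$ nodes in dimension $s$, whose repair subspaces go back to~\cite{WTB}. In~\cite{LWHY} it receives $s(s+1)$ distinct eigenvalues, chosen to avoid exponentially many determinantal conditions. We give the two nodes $b$ and $j$ the eigenvalues $\xi_b\xi_j$ and $\gamma\xi_b\xi_j$. Only $O(s)$ distinct values are then needed, and all the conditions follow from one statement about symmetric polynomials in two variables. Symmetry plays a similar role in the decoder of~\cite{RSK}.

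The second is a group of about $s+c$ nodes in dimension about $cs$. Its nodes are the lines in $u+1$ parallel classes of a $c\times c$ grid, and each grid point carries one linear relation among the lines through it. Block designs were used in~\cite{Tian} for a different purpose, namely to construct regenerating codes between the minimum storage and minimum bandwidth points.

Section~\ref{sec:prelim} gives the reduction to single groups. Sections~\ref{sec:field}, \ref{sec:net} and~\ref{sec:poly} prove the three theorems in turn. Three lemmas are proved in the appendices.

\section{Preliminaries}\label{sec:prelim}

Write $[g]=\{0,\dots,g-1\}$. Vector spaces are over $\Fq$. Their elements are viewed as rows, so operators act on the right. The nodes $C_i$ are columns. For a space $U$, let $U[w]$ be the set of polynomials in $w$ with coefficients in $U$. For $y=\sum_\nu y_\nu w^\nu$ and an operator $\phi$, put
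\[
y[\phi]=\sum_\nu y_\nu\phi^\nu .
\]
We say that $y$ \emph{vanishes at} $\phi$ if $y[\phi]=0$. For a scalar polynomial $f$ we have $(fy)[\phi]=y[\phi]f(\phi)$.

A \emph{kernel} of size $g$ consists of a space $V$ of dimension $s\beta$, operators $\phi_b$ on $V$, and subspaces $W_b\subseteq V$ of dimension $\beta$, for $b\in[g]$, that satisfy the following \emph{local constraints}.
\begin{itemize}
\item[(K1)] $W_b\phi_h\subseteq W_b$ whenever $h\ne b$.
\item[(K2)] For $B\subseteq[g]$, no nonzero $y\in V[w]$ of degree less than $|B|$ vanishes at all $\phi_h$, $h\in B$.
\item[(K3)] For $b\in[g]$ and $B\subseteq[g]\setminus\{b\}$, no nonzero $y\in W_b[w]$ of degree less than $s+|B|$ vanishes at $\phi_b$ and at all $\phi_h$, $h\in B$.
\end{itemize}
The \emph{spectrum} of the kernel is the set of all eigenvalues of the $\phi_b$, taken in an algebraic closure of $\Fq$.

Given spaces $V_a$ for $a\in[\bar n]$ and an operator $\phi$ on one of them, let $\widetilde\phi$ be the operator on $\bigotimes_aV_a$ that acts as $\phi$ on that factor and as the identity on the others. The next lemma is proved in Appendix~\ref{app:tensor}.

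\begin{lemma}\label{lem:tensor}
For each $a\in[\bar n]$, let $\phi_{a,b}$, $b\in B_a$, be finitely many operators on $V_a$, let $U_a\subseteq V_a$ be a nonzero subspace, and let $\theta_a\ge0$ be an integer. Assume that
\begin{itemize}
\item[(i)] operators with different indices $a$ have no common eigenvalue;
\item[(ii)] the map $y\mapsto(y[\phi_{a,b}])_{b\in B_a}$ on $U_a[w]$ is injective on polynomials of degree less than $\theta_a$, and its image has dimension at most $\theta_a\dim U_a$.
\end{itemize}
Then no nonzero $y\in(\bigotimes_aU_a)[w]$ of degree less than $\sum_a\theta_a$ vanishes at all the $\widetilde\phi_{a,b}$.
\end{lemma}

\begin{lemma}\label{lem:global}
Let $(V_a,\phi_{a,b},W_{a,b})$, $a\in[\bar n]$, be kernels with pairwise disjoint spectra and total size at least $n$. Put $\ell=\prod_a\dim V_a$ and identify $\bigotimes_aV_a$ with $\Fq^\ell$. Assign distinct pairs $(a,b)$ to the nodes $i\in[n]$, and put $A_i=\widetilde\phi_{a,b}$. Then
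\begin{equation}\label{eq:code}
\sum_{i\in[n]}A_i^\nu C_i=0,\qquad \nu\in[r],
\end{equation}
defines an $(n,k,\ell)$ MSR code with repair degree $d$.
\end{lemma}

\begin{proof}
\emph{MDS property.} Let $\cF$ be a set of $r$ nodes. A vector in the left null space of the square matrix $(A_i^\nu)_{\nu\in[r],\,i\in\cF}$ is the coefficient list of a polynomial $y$ of degree less than $r$ that vanishes at all $A_i$, $i\in\cF$. Apply Lemma~\ref{lem:tensor} with $B_a=\{b:(a,b)\in\cF\}$, $U_a=V_a$ and $\theta_a=|B_a|$. Hypothesis (ii) follows from (K2), so $y=0$. Hence the matrix is invertible, and the code is MDS.

\emph{Repair.} Let the failed node $i$ have the pair $(a,b)$. Let $\cH$ be the set of $d$ helpers, and let $\cE$ be the set of the remaining $r-s$ nodes. Put $U_a=W_{a,b}$, and $U_{a'}=V_{a'}$ for $a'\ne a$. Let $R$ be an $(\ell/s)\times\ell$ matrix whose rows form a basis of $\bigotimes_{a'}U_{a'}$. Helper $j$ sends $RC_j$.

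By (K1), for each $j\ne i$ there is a matrix $\bar A_j$ with $RA_j=\bar A_jR$. Multiplying \eqref{eq:code} by $R$ gives
\[
RA_i^\nu C_i+\sum_{j\in\cE}\bar A_j^\nu(RC_j)=-\sum_{j\in\cH}\bar A_j^\nu(RC_j),\qquad\nu\in[r].
\]
These are $r\ell/s$ equations in the $\ell+(r-s)\ell/s=r\ell/s$ unknown entries of $C_i$ and $RC_j$, $j\in\cE$. If $(x_\nu)_{\nu\in[r]}$ is a left null vector of this system, then $y=\sum_\nu x_\nu Rw^\nu$ vanishes at $A_j$ for all $j\in\cE\cup\{i\}$.

Apply Lemma~\ref{lem:tensor} to these nodes. For $a'\neq a$, take $\theta_{a'}$ to be the number of nodes of $\cE$ in group $a'$, and use (K2). If $B$ is the set of nodes of $\cE$ in group $a$, take $\theta_a=s+|B|$. Here injectivity is (K3), and by (K1) the image lies in $V_a\oplus W_{a,b}^{|B|}$, which has dimension $\theta_a\dim U_a$. The numbers $\theta_{a'}$ sum to $r$, so $y=0$. The system is therefore invertible and determines $C_i$.
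\end{proof}

\section{MSR code with sub-packetization $s^{\lceil n/(s+1)\rceil}$ over a small field}\label{sec:field}

\subsection{Construction}

Let $V=\Fq^s$, let $v_0,\dots,v_{s-1}$ be its standard basis, and put $v_s=-(v_0+\dots+v_{s-1})$. Any $s$ of these $s+1$ vectors form a basis. Choose $\eta,\gamma\in\Fq^*$ and $\xi_0,\dots,\xi_s\in\Fq^*$ such that
\begin{equation}\label{eq:choice}
\xi_0,\dots,\xi_s,\ \gamma\xi_0,\dots,\gamma\xi_s\ \text{ are distinct},\qquad \gamma^\nu\ne1\ \text{ for }1\le\nu\le s .
\end{equation}
For distinct $b,j\in[s+1]$, define
\begin{equation}\label{eq:std}
\lambda_{b,j}=\begin{cases}\eta\,\xi_b\xi_j&\text{if }b<j,\\ \eta\gamma\,\xi_b\xi_j&\text{if }b>j,\end{cases}
\qquad v_j\phi_b=\lambda_{b,j}v_j,\qquad W_b=\langle v_b\rangle .
\end{equation}
This determines $\phi_b$, and (K1) holds. The shape of these operators is that of the second construction of~\cite{LWHY}. The difference is in the eigenvalues, which may now repeat.

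For a fixed $b$, the $2s$ elements $\lambda_{b,j}$ and $\lambda_{j,b}$ with $j\neq b$ are the products of $\eta\xi_b$ with $\xi_j$ and $\gamma\xi_j$. By \eqref{eq:choice},
\begin{equation}\label{eq:distinct}
\text{the $2s$ elements }\lambda_{b,j},\ \lambda_{j,b}\ (j\ne b)\text{ are distinct.}
\end{equation}

\subsection{MDS property}

\begin{lemma}\label{lem:K2}
The operators in \eqref{eq:std} satisfy (K2).
\end{lemma}

\begin{proof}
Let $\theta=|B|\ge1$, and let $y$ have degree less than $\theta$ and vanish at all $\phi_b$, $b\in B$. Write $y=\sum_{j\in[s+1]}f_j(w)v_j$ with scalar polynomials $f_j$ of degree less than $\theta$. Since $y=\sum_{j\ne b}(f_j-f_b)v_j$, vanishing at $\phi_b$ means that
\begin{equation}\label{eq:glue}
f_j(\lambda_{b,j})=f_b(\lambda_{b,j})\qquad\text{for all }j\ne b .
\end{equation}
In particular, for all $b,j\in B$, the polynomials $f_b$ and $f_j$ agree at both $\eta\xi_b\xi_j$ and $\eta\gamma\xi_b\xi_j$.

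By Lagrange interpolation in $x$, there is a polynomial $Y(x,z)=\sum_{i,i'\in[\theta]}c_{i,i'}x^iz^{i'}$ with
\[
Y(\xi_b,z)=f_b(\eta\xi_bz)\qquad\text{for all }b\in B .
\]
For $b,j\in B$ we then have
\[
Y(\xi_b,\xi_j)=Y(\xi_j,\xi_b),\qquad Y(\xi_b,\gamma\xi_j)=Y(\xi_j,\gamma\xi_b).
\]
A polynomial of degree less than $\theta$ in each variable is determined by its values on a $\theta\times\theta$ grid. Hence both $Y(x,z)$ and $Y(x,\gamma z)$ are symmetric. Comparing coefficients gives $c_{i,i'}=c_{i',i}$ and $c_{i,i'}\gamma^{i'}=c_{i',i}\gamma^i$. Since $|i-i'|\le s$, condition \eqref{eq:choice} forces $c_{i,i'}=0$ for $i\ne i'$.

Thus $Y$ is a polynomial in $xz$, and all the $f_b$ with $b\in B$ equal one polynomial $f$. For $j\notin B$, equation \eqref{eq:glue} shows that $f_j-f$ vanishes at the $\theta$ points $\lambda_{b,j}$, $b\in B$. These are distinct by \eqref{eq:distinct}, so $f_j=f$. Therefore $y=f\sum_jv_j=0$.
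\end{proof}

\subsection{Repair scheme}

It remains to check (K3). Let $y=f(w)v_b$. Then
\[
y[\phi_b]=-\sum_{j\ne b}f(\lambda_{b,j})v_j,\qquad y[\phi_h]=f(\lambda_{h,b})v_b\quad(h\ne b).
\]
If $y$ vanishes at $\phi_b$ and at all $\phi_h$, $h\in B$, then $f$ has $s+|B|$ distinct roots by \eqref{eq:distinct}. So (K3) holds, and \eqref{eq:std} is a kernel of size $s+1$ and dimension $s$. We call it a \emph{standard kernel}.

\begin{proof}[Proof of Theorem~\ref{thm:field}]
Let $\omega$ be a primitive element of $\Fq$ and take $\gamma=\omega$.

(i) Take $\xi_j=\omega^{2j}$. Condition \eqref{eq:choice} holds because $q-1\ge4s-2\ge2s+2$. The spectrum is $\{\eta\omega^i:2\le i\le4s-1\}$. The choices $\eta=\omega^{(4s-2)a}$ give $\lfloor(q-1)/(4s-2)\rfloor\ge\bar n$ standard kernels with pairwise disjoint spectra.

(ii) Let $\Xi=\{\xi_0,\dots,\xi_s\}$ be the subgroup of order $s+1$ in $\Fq^*$. Its index is at least $2\bar n$, so \eqref{eq:choice} holds. With $\eta=\omega^{2a}$, the spectrum lies in $\omega^{2a}\Xi\cup\omega^{2a+1}\Xi$. These sets are pairwise disjoint for $a\in[\bar n]$.

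In both cases Lemma~\ref{lem:global} completes the proof.
\end{proof}

\begin{remark}
For operators with the eigenvectors in \eqref{eq:std}, constraint (K3) forces \eqref{eq:distinct}. Any use of Lemma~\ref{lem:global} with $\bar n$ such kernels therefore needs $q\ge2s\bar n$. Within this framework, case (ii) is optimal up to a factor $1+1/s$.
\end{remark}

\begin{remark}
If we use only the nodes $b\in[s]$ of each kernel, every helper sends a subset of its stored symbols. This gives the optimal-access sub-packetization $s^{\lceil n/s\rceil}$ of~\cite{LWHY} for all $q>(4s-2)\lceil n/s\rceil$.
\end{remark}

\subsection{A toy example}

For $s=3$ and $\eta=1$, case (i) gives
\[
(\log_\omega\lambda_{b,j})_{b,j\in[4]}=
\begin{pmatrix}\cdot&2&4&6\\3&\cdot&6&8\\5&7&\cdot&10\\7&9&11&\cdot\end{pmatrix}.
\]
Adding $10$ to every entry gives a second kernel. Together they yield $(8,k,9)$ MSR codes with $d=k+2$ over $\mathbb F_{23}$ for all $k\le5$.

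\section{MSR code with smaller sub-packetization $\lceil s/u\rceil s^m$}\label{sec:net}

We replace one standard kernel by a larger one. Let $u$ and $c$ be as in Theorem~\ref{thm:net}, and put
\[
\beta=\lceil s/u\rceil,\qquad e=\beta-c,\qquad\rho=s-uc,\qquad g=s+c-e .
\]
Then $e=\lceil\rho/u\rceil$, so $0\le e\le\rho\le ue$. The hypothesis on $t$ reads $t<c-e$. In particular $e<c$ and $g\ge s+1+t$.

\subsection{Construction}

Let $K=\mathbb Z/c\mathbb Z$ if $u=2$, and $K=\mathbb F_c$ otherwise. Choose $u$ distinct slopes $\sigma\in K$, including $0$ and $1$. The \emph{points} are the pairs $(x,z)\in K^2$. The \emph{lines} are the sets $x=\text{const}$, and the sets $z+\sigma x=\text{const}$ for the chosen $\sigma$. They form $u+1$ parallel classes of $c$ lines each. Every line has $c$ points, and two lines from different classes meet in exactly one point.

The group has $g=(u+1)c+(\rho-e)$ nodes, namely the lines and $\rho-e$ \emph{additional} nodes. Each node has $\beta$ generators:
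\begin{itemize}
\item a line $L$ has one generator $x_{L,p}$ \emph{at} each point $p\in L$, and $e$ \emph{spare} generators;
\item an additional node has $\beta$ spare generators.
\end{itemize}
Declare any $c^2-e^2$ points to be \emph{tied}. Let $V$ be the space spanned by all the generators, subject only to the relations
\[
\sum_{L\ni p}x_{L,p}=0\qquad\text{for every tied point }p .
\]
Call a generator \emph{free} if it is not at a tied point. Then $V$ is the direct sum of one space of dimension $u$ for each tied point and one space of dimension $1$ for each free generator. Its dimension is
\[
g\beta-(c^2-e^2)=(s+c-e)(c+e)-(c-e)(c+e)=s\beta .
\]
Let $W_b$ be the span of the generators of node $b$. They lie in different summands, so $\dim W_b=\beta$.

The operators are built from the following partition, whose existence is proved in Appendix~\ref{app:chains}. An additional node is regarded as containing no point.

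\begin{lemma}\label{lem:chains}
For each node $b$ there is a basis $\cB$ of $V$, obtained by omitting one generator at each tied point, and a partition of $\cB$ into sets $\cB_x$ of size $s$, indexed by the generators $x$ of $b$, with the following properties.
\begin{itemize}
\item[(a)] If $x$ is free, then $x\in\cB_x$.
\item[(b)] If $x$ is at a tied point $p$, then $\cB_x$ contains the other $u$ generators at $p$. Moreover, every member of $\cB_x$ is a generator of a line through $p$ other than $b$.
\item[(c)] No $\cB_x$ contains two generators at the same tied point outside $b$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:krylov}
Let $q\ge s\beta$. For each node $b$ there is an operator $\psi_b$ on $V$, diagonalizable over $\Fq$, such that
\begin{equation}\label{eq:krylov}
W_h\psi_b\subseteq W_h\quad(h\ne b),\qquad V=W_b\oplus W_b\psi_b\oplus\dots\oplus W_b\psi_b^{s-1}.
\end{equation}
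\end{lemma}

\begin{proof}
We modify each set $\cB_x$ of Lemma~\ref{lem:chains}.
\begin{itemize}
\item If $x$ is free, let $x'$ be $x$ minus the sum of the other members of $\cB_x$.
\item If $x$ is at a tied point $p$, then for each line $L\ne b$ through $p$, let $x'_{L,p}$ be $x_{L,p}$ minus the sum of the other generators of $L$ in $\cB_x$.
\end{itemize}
Put $z'=z$ for every other $z\in\cB$. The change is unitriangular, so $\{z':z\in\cB_x\}$ is a basis of the span of $\cB_x$. The sum of this basis is $x$ in the first case. In the second case it is $\sum_{L\ni p,\,L\ne b}x_{L,p}=-x$.

Choose $\mu:\cB\to\Fq$ so that two distinct members of $\cB$ get the same value exactly when they are at the same tied point outside $b$. Define $z'\psi_b=\mu(z)z'$. By (c), $\mu$ is injective on each $\cB_x$. By the Vandermonde determinant, $x,x\psi_b,\dots,x\psi_b^{s-1}$ is a basis of the span of $\cB_x$. Summing over $x$ gives the direct sum in \eqref{eq:krylov}.

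The generators at a tied point outside $b$ were not modified, so $\psi_b$ is a scalar on the summand of that point. In particular, the generator omitted there is also an eigenvector. Now let $h\ne b$. Every generator of $h$ is an eigenvector, except possibly $x_{h,p}$ when $h$ meets $b$ in a tied point $p$. There is at most one such point, and replacing $x_{h,p}$ by $x'_{h,p}$ does not change $W_h$. So $W_h$ is spanned by eigenvectors and is invariant.
\end{proof}

\subsection{MDS property and repair scheme}

A small perturbation of distinct scalars turns \eqref{eq:krylov} into a kernel. The proof is in Appendix~\ref{app:scale}.

\begin{lemma}\label{lem:scale}
Suppose that $\psi_b$ and $W_b$, $b\in[g]$, satisfy \eqref{eq:krylov}, and let $\alpha_0,\dots,\alpha_{g-1}\in\Fq$ be distinct. For all but at most $2^g(g+1)s\beta(s+g)^2$ values of $\varepsilon\in\Fq^*$, the operators $\phi_b=\alpha_bI+\varepsilon\psi_b$ and the subspaces $W_b$ form a kernel.
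\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:net}]
We have $\beta\le s$ and $g\le2s$. Hence, once $q$ exceeds a bound of the form $2^{O(s)}$, Lemmas~\ref{lem:krylov} and~\ref{lem:scale} give a kernel of size $g$ and dimension $s\beta$. Its spectrum has at most $gs\beta$ elements.

The proof of Theorem~\ref{thm:field}(i) supplies $\lfloor(q-1)/(4s-2)\rfloor$ standard kernels with pairwise disjoint spectra. At most $gs\beta$ of these spectra meet the new one. So $m-1$ standard kernels remain available as soon as
\[
q>(4s-2)(m-1+gs\beta),
\]
and the right-hand side is at most $4n+O(s^4)$. The $m$ kernels have total size $(s+1)(m-1)+g\ge n$. Lemma~\ref{lem:global} gives an MSR code with $\ell=s^{m-1}\cdot s\beta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We may assume $\kappa(s)\ge4s$, so that Theorem~\ref{thm:field} applies. For (i), take $u=2$ and $c=\lfloor s/2\rfloor$.

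For (ii), the case $t=0$ is Theorem~\ref{thm:field}. Otherwise put $X=\max\{2t+2,\sqrt s\}$, and let $c$ be the power of two with $X\le c<2X$. If $c>s/2$, then $s<4X$, and Theorem~\ref{thm:field} gives $\ell=s^{m+1}<4Xs^m$. If $c\le s/2$, put $u=\lfloor s/c\rfloor$. Then $2\le u\le c$ and $\rho<c$, so $e\le c/2$. Hence $c-e\ge t+1$, and Theorem~\ref{thm:net} gives $\ell=(c+e)s^m<3Xs^m$.
\end{proof}

\subsection{A toy example}

Let $s=4$ and $u=c=2$. There are four points $1,2,3,4$, all tied. The six nodes are the six pairs of points, and $\dim V=8$. For the node $b=12$, the operator $\psi_b$ is a scalar on the summand of point $3$ and another scalar on the summand of point $4$. It has four further eigenvectors with new distinct eigenvalues:
\[
x_{13,1}-x_{13,3},\qquad x_{14,1}-x_{14,4},\qquad x_{23,2}-x_{23,3},\qquad x_{24,2}-x_{24,4}.
\]
The vector $-x_{12,1}=(x_{13,1}-x_{13,3})+(x_{14,1}-x_{14,4})+x_{13,3}+x_{14,4}$ is a sum of four eigenvectors with distinct eigenvalues, and so is $-x_{12,2}$. Thus six nodes fit in dimension $8$, where standard kernels need dimension $16$. Adding two standard kernels gives the $(16,12,128)$ code mentioned in the introduction.

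\section{MSR code with sub-packetization $O((t+1)s^m)$}\label{sec:poly}

We now prove Theorem~\ref{thm:poly}. Put $\tau=t+1$. If $t=0$ or $s<21\tau$, then Theorem~\ref{thm:field} suffices. So assume that $t\ge1$ and $s\ge21\tau$. In place of the powers of one operator, each node $b$ will have $s-1$ operators $\psi_{b,j}$, $1\le j<s$, with
\begin{equation}\label{eq:multi}
W_h\psi_{b,j}\subseteq W_h\quad(h\ne b),\qquad V=W_b\oplus\bigoplus_{j=1}^{s-1}W_b\psi_{b,j}.
\end{equation}
These are the subspace conditions of~\cite{WTB,AG}. A standard kernel satisfies them with $\psi_{b,j}=\phi_b^j$, by (K1) and the case $B=\emptyset$ of (K3).

\subsection{Construction}

We first build a group of $s+\tau$ nodes. Take a $4\tau\times4\tau$ grid, and attach $M=\lceil s/(12\tau)\rceil$ nodes to each row and to each column, using no node twice. This is possible because
\[
8\tau M\le 2s/3+8\tau\le s+\tau .
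\]
An attached node has one generator at each point of its row or column, and $12\tau$ spare generators. Every other node has $16\tau$ spare generators. At each point, impose the relation that the $2M$ generators there sum to zero. The resulting space $V$ has dimension $16\tau(s+\tau)-16\tau^2=16\tau s$. The span $W_b$ of the generators of node $b$ has dimension $16\tau$.

Fix $b$. For each generator $x$ of $b$ at a point $p$, consider the row or column through $p$ to which $b$ is not attached. Its nodes have $12\tau M\ge s$ spare generators in total. Choose $s-1$ of them and call them $x^{(1)},\dots,x^{(s-1)}$. Different points use different nodes, so the chosen vectors and the generators of $b$ are linearly independent. Complete them to a basis of $V$ by choosing vectors $x^{(1)},\dots,x^{(s-1)}$ for each spare generator $x$ of $b$.

Define $\psi_{b,j}$ on the generators as follows. Each generator $x$ of $b$ goes to $x^{(j)}$. If $x$ is at a point $p$, and $x^{(j)}$ is a spare generator of node $h$, then the generator of $h$ at $p$ goes to $-x^{(j)}$. All other generators go to zero. This respects the relations, and \eqref{eq:multi} holds.

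Take the tensor product of $V$ with the spaces of $m-1$ standard kernels. There are $(s+1)(m-1)+s+\tau=n$ nodes, and $\ell=16\tau s^m$. Let $\Psi_{i,j}$ be the operators $\widetilde\psi_{b,j}$ of node $i$. Choose distinct $\alpha_i\in\Fq$ and some $\varepsilon\in\Fq^*$. In the spirit of~\cite{RKV}, we perturb the parity checks of a Reed--Solomon code:
\begin{align}
\sum_{i\in[n]}\alpha_i^\nu C_i&=0,&&0\le\nu\le r-s,\label{eq:rs}\\
\sum_{i\in[n]}\bigl(\alpha_i^{r-s+j}I+\varepsilon\Psi_{i,j}\bigr)C_i&=0,&&1\le j<s.\label{eq:pert}
\end{align}

\subsection{MDS property and repair scheme}

Any $r$ nodes act on at most $r$ tensor factors, whose dimensions have product at most $s^{r+1}$. Up to permutations, their square block of the parity check matrix is therefore a direct sum of copies of one matrix of order at most $rs^{r+1}$. The entries of this matrix have degree at most one in $\varepsilon$. At $\varepsilon=0$ it is invertible, by the Vandermonde determinant. So at most $\binom nr rs^{r+1}$ values of $\varepsilon$ violate the MDS property, and the bound on $q$ leaves a nonzero value that does not.

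To repair node $i$, define $R$ as in the proof of Lemma~\ref{lem:global}, and let each helper $h$ send $RC_h$. Exactly $r-s+1$ of the vectors $RC_h$ are missing, including $RC_i$. Multiplying \eqref{eq:rs} by $R$ gives a Vandermonde system that determines them. By \eqref{eq:multi}, each $R\Psi_{h,j}C_h$ with $h\ne i$ is a function of $RC_h$. So multiplying \eqref{eq:pert} by $R$ yields $R\Psi_{i,j}C_i$ for $1\le j<s$. By the direct sum in \eqref{eq:multi}, these vectors and $RC_i$ determine $C_i$. This proves Theorem~\ref{thm:poly}.\qed

\appendix

\section{Proof of Lemma~\ref{lem:tensor}}\label{app:tensor}

Let $\cN_a\subseteq U_a[w]$ be the null space of the map in (ii). It is closed under multiplication by $w$. By (ii), the polynomials of degree less than $\theta_a$ form a complement of $\cN_a$. Hence for each $x\in U_a$ there is a unique element of $\cN_a$ of the form $xw^{\theta_a}+(\text{lower terms})$, and it depends linearly on $x$. Write it as $xG_a(w)$, where $G_a$ is a monic matrix polynomial of degree $\theta_a$ on $U_a$. Division with remainder by $G_a$ shows that
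\[
\cN_a=U_a[w]\,G_a .
\]
Let $\chi_a$ be the product of the characteristic polynomials of the $\phi_{a,b}$, $b\in B_a$. By the Cayley--Hamilton theorem, $\chi_aU_a[w]\subseteq\cN_a$. So $\chi_aG_a^{-1}$ has polynomial entries. By (i), the $\chi_a$ are pairwise coprime.

Suppose that $y\in(\bigotimes_aU_a)[w]$ vanishes at all the $\widetilde\phi_{a,b}$. Fix $a$, and expand $y$ in a basis of the other tensor factors. Every component lies in $\cN_a$, so $y\widetilde G_a^{-1}$ is a polynomial. The matrices $\widetilde G_a$ commute, since they act on different factors. Put
\[
z=y\prod_a\widetilde G_a^{-1}.
\]
Then $z\prod_{a'\ne a}\chi_{a'}$ is a polynomial for every $a$. These scalar multipliers have greatest common divisor $1$, so $z$ is itself a polynomial. Finally, $y=z\prod_a\widetilde G_a$, and the product is monic of degree $\sum_a\theta_a$. Hence $y=0$ or $\deg y\ge\sum_a\theta_a$.\qed

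\section{Proof of Lemma~\ref{lem:chains}}\label{app:chains}

Let $\Pi$ be the parallel class of $b$ if $b$ is a line, and any parallel class otherwise. At each tied point, omit the generator of the line from $\Pi$. The remaining $s\beta$ generators form a basis $\cB$.

Suppose first that $b$ is an additional node. Put each of its $\beta$ generators $x$ into $\cB_x$. List the other $(s-1)\beta$ members of $\cB$ so that the $u$ members at each tied point are consecutive, and deal them cyclically to the $\beta$ sets. Since $u\le c\le\beta$, property (c) holds. Property (a) is clear, and (b) is vacuous.

Now let $b$ be a line. For $p\in b$ and $x=x_{b,p}$, consider the $u$ other lines through $p$. Let $\cB_x$ consist of their $uc$ generators at points, together with any $\rho$ of their $ue$ spare generators. Then $|\cB_x|=uc+\rho=s$. Each line outside $\Pi$ meets $b$ exactly once. Hence these $c$ sets are disjoint, and they contain every member of $\cB$ that is not free. Property (b) holds by construction. Two lines through $p$ have no other common point, so (c) holds.

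If $p\in b$ is not tied, remove one generator at $p$ from $\cB_{x_{b,p}}$ and insert $x_{b,p}$ in its place. Both generators are free, so (c) is unaffected and (a) holds for $x_{b,p}$.

There remain $s\beta-sc=se$ members of $\cB$. All are free, and they include the $e$ spare generators of $b$. Split them into $e$ sets of size $s$, with one spare generator of $b$ in each.\qed

\section{Proof of Lemma~\ref{lem:scale}}\label{app:scale}

Constraint (K1) holds for every $\varepsilon$.

For a set $B$, constraint (K2) says that the map $y\mapsto(y[\phi_h])_{h\in B}$ between two spaces of dimension $s\beta|B|$ is invertible. Its determinant is a polynomial in $\varepsilon$ of degree at most $s\beta g^2$. At $\varepsilon=0$ the map is evaluation at the distinct points $\alpha_h$, so this polynomial is nonzero.

For (K3), fix $b$ and $B$, and write $y=\sum_{\nu<s+|B|}z_\nu(w-\alpha_b)^\nu$ with $z_\nu\in W_b$. Then
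\[
y[\phi_b]=\sum_\nu\varepsilon^\nu z_\nu\psi_b^\nu .
\]
By \eqref{eq:krylov}, we may identify $V$ with $W_b^s$ through $(x_\nu)_{\nu\in[s]}\mapsto\sum_\nu x_\nu\psi_b^\nu$. The component of $y[\phi_b]$ with index $\nu\in[s]$ is $\varepsilon^\nu z_\nu$ plus a multiple of $\varepsilon^s$. Divide this component by $\varepsilon^\nu$, which does not affect invertibility when $\varepsilon\ne0$.

Together with the values $y[\phi_h]\in W_b$, $h\in B$, this gives a square matrix of order $\beta(s+|B|)$. Its entries are polynomials in $\varepsilon$ of degree less than $s+g$. At $\varepsilon=0$ it sends $y$ to $z_0,\dots,z_{s-1}$ and the values $y(\alpha_h)$, $h\in B$. If all of these vanish, then $y$ is divisible by $(w-\alpha_b)^s\prod_{h\in B}(w-\alpha_h)$, and so $y=0$. The determinant is thus a nonzero polynomial of degree at most $\beta(s+g)^2$.

There are at most $2^g(g+1)$ determinants in all, each with at most $s\beta(s+g)^2$ roots. Every other nonzero $\varepsilon$ gives a kernel.\qed

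\begin{thebibliography}{99}

\bibitem{Dimakis} A.~G. Dimakis, P.~B. Godfrey, Y.~Wu, M.~J. Wainwright, and K.~Ramchandran, ``Network coding for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~9, pp.~4539--4551, 2010.

\bibitem{Survey} V.~Ramkumar, S.~B. Balaji, B.~Sasidharan, M.~Vajha, M.~N. Krishnan, and P.~V. Kumar, ``Codes for distributed storage,'' \emph{Found. Trends Commun. Inf. Theory}, vol.~19, no.~4, pp.~547--813, 2022.

\bibitem{WTB} Z.~Wang, I.~Tamo, and J.~Bruck, ``Explicit minimum storage regenerating codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~8, pp.~4466--4480, 2016.

\bibitem{AG} O.~Alrabiah and V.~Guruswami, ``An exponential lower bound on the sub-packetization of minimum storage regenerating codes,'' arXiv:1901.05112.

\bibitem{WLHY} N.~Wang, G.~Li, S.~Hu, and M.~Ye, ``Constructing MSR codes with subpacketization $2^{n/3}$ for $k+1$ helper nodes,'' \emph{IEEE Trans. Inf. Theory}, vol.~69, no.~6, pp.~3775--3792, 2023.

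\bibitem{LWHY} G.~Li, N.~Wang, S.~Hu, and M.~Ye, ``MSR codes with linear field size and smallest sub-packetization for any number of helper nodes,'' arXiv:2303.10467.

\bibitem{LTS} J.~Li, X.~Tang, and L.~Song, ``New minimum storage regenerating codes with small sub-packetization levels for all admissible repair degrees,'' arXiv:2610.15329.

\bibitem{RSK} K.~V. Rashmi, N.~B. Shah, and P.~V. Kumar, ``Optimal exact-regenerating codes for distributed storage at the MSR and MBR points via a product-matrix construction,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~8, pp.~5227--5239, 2011.

\bibitem{DW} I.~Duursma and H.-P. Wang, ``Multilinear algebra for minimum storage regenerating codes,'' arXiv:2006.16998.

\bibitem{WMLZLL} K.~Wang, W.~Ma, Z.~Li, Y.~Zhang, X.~Li, and G.~Luo, ``MSR codes with polynomial subpacketization via symmetric algebra and multivariate interpolation,'' arXiv:2611.37207.

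\bibitem{YB} M.~Ye and A.~Barg, ``Explicit constructions of high-rate MDS array codes with optimal repair bandwidth,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~4, pp.~2001--2014, 2017.

\bibitem{Tian} C.~Tian, B.~Sasidharan, V.~Aggarwal, V.~A. Vaishampayan, and P.~V. Kumar, ``Layered, exact-repair regenerating codes via embedded error correction and block designs,'' arXiv:1408.0377.

\bibitem{RKV} A.~S. Rawat, O.~O. Koyluoglu, and S.~Vishwanath, ``Progress on high-rate MSR codes: Enabling arbitrary number of helper nodes,'' arXiv:1601.06362.

\end{thebibliography}

\end{document}
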